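\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{The sharp threshold for resilient pancyclicity of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\qed\medskip}
\newenvironment{rem}{\noindent\textbf{Remark.}}{\medskip}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Lee and Sudakov proved that if $l\ge 3$ is fixed and $np\gg n^{1/(l-1)}$, then asymptotically almost surely every spanning subgraph of $G(n,p)$ with minimum degree at least $(1/2+\epsilon)np$ contains cycles of all lengths from $l$ to $n$. We extend this theorem to every $l=l(n)$ and every $p\ge C\log n/n$, and we find the sharp threshold. We show that such a subgraph contains a cycle of length $t\le n$ as soon as its minimum degree is at least $(1+\epsilon)(Cn)^{1/(t-1)}$, where $C$ depends only on $\epsilon$. This is asymptotically best possible as $t\to\infty$. Consequently, for $l\to\infty$ and $np\gg\log n$, the local resilience of $G(n,p)$ with respect to containing cycles of all lengths from $l$ to $n$ is $\min\{np/2,\,(np-n^{1/(l-1)})_+\}+o(np)$. We also determine the Tur\'an number of $C_t$ in $G(n,p)$ up to an error $o(n^2p)$ whenever $np\gg \log n$ and $1\ll t\ll n$.
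\end{abstract}

\section{Introduction}
\label{sec:intro}

Many properties of a graph survive the removal of a large share of its edges, and a basic problem in extremal graph theory is to find out how large this share can be. In this paper we consider the problem for cycles in the binomial random graph $G(n,p)$. This graph has vertex set $[n]=\{1,\ldots,n\}$, and its possible edges are present independently, each with probability $p=p(n)$. An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$. We use the following terminology of Sudakov and Vu \cite{SV}.

\begin{dfn}
Let $\mathcal P$ be a graph property which is preserved by adding edges. The \textit{local resilience} of a graph $G$ with respect to $\mathcal P$ is the least value of $\Delta(H)$ over all subgraphs $H\subset G$ such that $G-H$ does not have $\mathcal P$.
\end{dfn}

The model results are Dirac's theorem on Hamilton cycles and its strengthening by Bondy \cite{Bondy}. The latter says that an $n$-vertex graph of minimum degree greater than $n/2$ is \textit{pancyclic}, that is, it has cycles of all lengths from $3$ to $n$. Sudakov and Vu \cite{SV} transferred Dirac's theorem to $G(n,p)$ for $p\ge\log^4n/n$, and Lee and Sudakov \cite{LeeSud} reached the range $p\ge C\log n/n$. Bondy's theorem was transferred by Krivelevich, Lee and Sudakov \cite{KLS}. They proved that for every \textit{fixed} $l\ge3$ and $p\gg n^{-1+1/(l-1)}$, the local resilience of $G(n,p)$ with respect to containing cycles of all lengths from $l$ to $n$ is a.a.s.\ $(1/2+o(1))np$. For the shortest cycles they relied on theorems of Haxell, Kohayakawa and {\L}uczak \cite{HKLeven,HKLodd}.

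Several related results have appeared since. Lee and Samotij \cite{LeeSam} showed that for $p\gg n^{-1/2}$, a.a.s.\ every Hamiltonian subgraph with a $(1/2+\epsilon)$-fraction of the edges is pancyclic. Krivelevich, Kronenberg and Mond \cite{KKM} found the asymptotic Tur\'an number of the cycle $C_t$ in $G(n,p)$ for $p\ge C/n$ and $c\log n\le t\le(1-c)n$. Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKLMPS} proved a Dirac-type theorem for all graphs without overly dense parts. The last two results can be combined to find cycles of all lengths from $c\log n$ to $n$. None of these theorems says which cycles of length $o(\log n)$ must survive when $np=n^{o(1)}$, and none identifies the constant factor in the threshold for a short cycle. Our main theorem covers all lengths and all densities $p\ge C\log n/n$ at once.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there exists $C$ such that if $p\ge C\log n/n$, then $G(n,p)$ a.a.s.\ has the following property. Every spanning subgraph $G'$ with $\delta(G')\ge(1/2+\epsilon)np$ contains a cycle of length $t$ for every $3\le t\le n$ which satisfies
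\begin{equation}\label{eq:main}
\delta(G')\ge(1+\epsilon)(Cn)^{1/(t-1)}.
\end{equation}
\end{thm}

The theorem of Krivelevich, Lee and Sudakov follows by taking $t\ge l$ with $l$ fixed. Since $C$ does not depend on $t$, the factor $C^{1/(t-1)}$ disappears as $t$ grows, and we obtain the asymptotic value of the resilience.

\begin{thm}\label{thm:resilience}
Let $np\gg\log n$, let $l=l(n)\le n$ tend to infinity, and put $x=\min\{1,\,n^{1/(l-1)}/(np)\}$. Then a.a.s.\ the local resilience of $G(n,p)$ with respect to containing cycles of all lengths from $l$ to $n$ is
\[
\big(\min\{1/2,\,1-x\}+o(1)\big)np.
\]
\end{thm}

Thus the resilience is $o(np)$ until $np$ reaches $n^{1/(l-1)}$. It then grows like $np-n^{1/(l-1)}$, and it attains its final value $(1/2+o(1))np$ at $np=2n^{1/(l-1)}$.

Theorem \ref{thm:main} is tight in three respects. The range of $p$ is optimal up to the value of $C$, because $G(n,p)$ a.a.s.\ has isolated vertices when $p\le(1-\epsilon)\log n/n$. The constant $1/2$ is optimal, because the edges crossing a balanced bipartition form a subgraph with no odd cycle. Finally, (\ref{eq:main}) cannot be weakened by more than a factor tending to $1$ as $t\to\infty$ and $\epsilon\to0$; see Proposition \ref{prop:girth}.

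Our method also applies when only the number of edges is known. Let $\ex(G,C_t)$ be the largest number of edges in a subgraph of $G$ with no cycle of length $t$. For fixed $t$ this quantity has been studied extensively in random graphs \cite{Furedi,HKLeven,HKLodd,KKS,MS}. The next theorem treats all growing $t=o(n)$, including the lengths below the range of \cite{KKM}.

\begin{thm}\label{thm:turan}
Let $np\gg\log n$, let $t=t(n)$ satisfy $1\ll t\ll n$, and put $x=\min\{1,\,n^{1/(t-1)}/(np)\}$. Let $y=x$ if $t$ is even and $y=\max\{x,1/2\}$ if $t$ is odd. Then a.a.s.
\[
\ex(G(n,p),C_t)=(y+o(1))\frac{n^2p}{2},
\]
and the local resilience of $G(n,p)$ with respect to containing $C_t$ is $(1-y+o(1))np$.
\end{thm}

The new content of these three theorems comes from the following statement about short cycles. Write $\rho(G')$ for the largest eigenvalue of the adjacency matrix of $G'$, and recall that it is at least the average degree. For $p=1$, a spectral condition of this kind for odd cycles is due to Nikiforov \cite{Nik}.

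\begin{thm}\label{thm:spectral}
For every $\epsilon>0$ there exist $C$ and $t_0$ such that if $p\ge C\log n/n$, then $G(n,p)$ a.a.s.\ has the following property. Let $t_0\le t\le\log n$, and let $G'$ be a subgraph with
\[
\rho(G')\ge(1+\epsilon)n^{1/(t-1)}\qquad\text{and}\qquad
\rho(G')\ge\begin{cases}\epsilon np&\text{if $t$ is even,}\\ (1/2+\epsilon)np&\text{if $t$ is odd.}\end{cases}
\]
Then $G'$ contains a cycle of length $t$.
\end{thm}

To obtain the sharp constant we cannot afford to lose a constant factor of the degree at each step along a cycle. We therefore set aside only a small fraction $F$ of the edges of $G'$, and show by eigenvalue estimates that the paths of length $t-2$ in the remaining graph $H$ join many pairs inside every linear-sized subset of a certain set $S$. If $G'$ has no $C_t$, then no such pair lies in a neighborhood in $F$. This makes the presence of $F$ in $G(n,p)$ so unlikely that we can take a union bound over all graphs $H$. The idea of counting neighborhoods as independent sets in an auxiliary graph of paths is due to Kleitman and Winston \cite{KW}, and it was applied to cycles of fixed length in random graphs by F\"uredi \cite{Furedi} and by Kohayakawa, Kreuter and Steger \cite{KKS}.

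Section \ref{sec:prelim} lists the known results that we use. In Section \ref{sec:properties} we study paths in subgraphs of $G(n,p)$. Theorem \ref{thm:spectral} is proved in Section \ref{sec:spectral} and Theorem \ref{thm:main} in Section \ref{sec:main}. In Section \ref{sec:tight} we construct subgraphs of large girth and deduce Theorems \ref{thm:resilience} and \ref{thm:turan}. We close with some remarks and open problems.

\medskip
\noindent\textbf{Notation.} We write $d=np$ throughout. The minimum degree, maximum degree and number of edges of $G$ are $\delta(G)$, $\Delta(G)$ and $e(G)$, and $e(U,W)$ counts the ordered pairs in $U\times W$ which are edges. The length of a walk is its number of steps, and a path is a walk with distinct vertices. Unless we say otherwise, subgraphs of $G(n,p)$ have vertex set $[n]$.

The adjacency matrix of $H$ is $A_H$, so that $\rho(H)=\|A_H\|$. Here $\|\cdot\|$ is the operator norm of a matrix or the Euclidean norm of a vector. We also use the $\ell_1$-norm $\|\cdot\|_1$ and the Frobenius norm $\|\cdot\|_F$. The all-ones matrix and vector are $J$ and $\one$, the indicator vector of a set $U$ is $\one_U$, and $e_v=\one_{\{v\}}$. Inequalities between matrices are entrywise. We will use that $0\le X\le Y$ implies $\|X\|\le\|Y\|$ and $\|X\|_F\le\|Y\|_F$, and that $\|XY\|_F$ is at most both $\|X\|\|Y\|_F$ and $\|X\|_F\|Y\|$. Logarithms are natural, $f\ll g$ means $f=o(g)$, and $n$ is always large in terms of the fixed constants.

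\section{Preliminaries}
\label{sec:prelim}

\subsection{Resilience}

We need three known results, for cycles of bounded, intermediate and linear length. The first is due to Haxell, Kohayakawa and {\L}uczak \cite{HKLeven,HKLodd}.

\begin{thm}\label{thm:HKL}
For every fixed $t\ge3$ and $\epsilon>0$ there exists $C$ such that if $p\ge Cn^{-1+1/(t-1)}$, then a.a.s.\ every subgraph of $G=G(n,p)$ with at least $(1/2+\epsilon)e(G)$ edges contains $C_t$.
\end{thm}

The second is a special case of the main theorem of Krivelevich, Kronenberg and Mond \cite{KKM}.

\begin{thm}\label{thm:KKM}
For every $\epsilon>0$ there exist $C,\gamma>0$ such that if $p\ge C/n$, then $G=G(n,p)$ a.a.s.\ has the following properties.
\begin{itemize}
\item[(a)] Every subgraph with at least $(1/2+\epsilon)e(G)$ edges contains $C_t$ for all $\log n\le t\le n/3$.
\item[(b)] Every subgraph with at least $\epsilon e(G)$ edges contains $C_t$ for all even $t$ with $\log n\le t<\gamma n$.
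\end{itemize}
\end{thm}

\begin{rem}
The theorem in \cite{KKM} has a density error $\beta$ and covers the lengths from $C_1\log n/\log(1/\beta)$ to $(1-C_2\beta)n$, with absolute constants $C_1,C_2$. The form above follows by taking $\beta$ small.
\end{rem}

The third is due to Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKLMPS}. They call an $N$-vertex graph \textit{$(\eta,\beta,q)$-sparse} if $e(U,W)\le(1+\beta)q\max\{\eta N,|U|\}|W|$ for all vertex sets $U,W$ with $\eta qN\le|U|\le|W|$.

\begin{thm}\label{thm:dirac}
For every $0<\gamma<1/2$ there exist $\beta,\eta>0$ and $D_0$ such that for all integers $N>D\ge D_0$, every $(\eta,\beta,D/N)$-sparse graph on $N$ vertices with minimum degree at least $(1/2+\gamma)D$ is Hamiltonian.
\end{thm}

\subsection{Extremal Graph Theory}

We use the method of Kleitman and Winston \cite{KW} (see also the survey \cite{Sam}) in a weighted form, and include the short proof.

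\begin{lemma}\label{lem:KW}
Let $m,s>0$ and let $\Gamma$ be a graph on at most $n$ vertices in which every set of at least $m$ vertices induces a subgraph of maximum degree at least $n/s$. Then for every $y>0$,
\[
\sum_{I}y^{|I|}\le(1+y)^m\sum_{0\le i\le s}\binom ni y^i,
\]
where $I$ ranges over the independent sets of $\Gamma$.
\end{lemma}
\begin{pf}
Order the vertices. Given an independent set $I$, start with $U=V(\Gamma)$ and $T=\emptyset$. While $|U|\ge m$, let $u$ be the first vertex of maximum degree in $\Gamma[U]$. If $u\notin I$, remove $u$ from $U$. If $u\in I$, add $u$ to $T$ and remove $u$ and all its neighbors from $U$. At all times $T\subset I\subset T\cup U$. Each addition to $T$ removes at least $n/s$ vertices, so $|T|\le s$ at the end. The procedure makes the same steps if $I$ is replaced by the final set $T$. Hence the final set $U$, which has fewer than $m$ elements, is determined by $T$. Summing over $T$ and over the subsets of $U$ gives the bound.
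\end{pf}

The next lemma removes a few edges at every vertex while keeping most of the largest eigenvalue.

\begin{lemma}\label{lem:split}
Let $r$ be a positive integer. Every graph $G'$ is the edge-disjoint union of a graph $H$ and an oriented graph $F$ such that $\rho(H)\ge(1-1/r)\rho(G')$ and every vertex $v$ has in-degree at least $\deg_{G'}(v)/(2r)-1$ in $F$.
\end{lemma}
\begin{pf}
Using Euler tours, orient $G'$ so that each vertex $v$ has in-degree at least $\lfloor\deg_{G'}(v)/2\rfloor$. Distribute the edges entering each vertex as evenly as possible among $r$ classes $F_1,\ldots,F_r$. Every class then has the required in-degrees. Let $\phi$ be a unit eigenvector of $G'$ for $\rho(G')$, and let $A_i$ be the adjacency matrix of the undirected graph underlying $F_i$. As $\sum_i\phi^TA_i\phi=\rho(G')$, some $i$ satisfies $\phi^TA_i\phi\le\rho(G')/r$. Take $F=F_i$ and $H=G'-F_i$. Then $\rho(H)\ge\phi^TA_H\phi\ge(1-1/r)\rho(G')$.
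\end{pf}

\subsection{Concentration}

The following tail bounds can be found in \cite[Chapter 2]{JLR}.

\begin{thm}\label{thm:chernoff}
If $X$ is binomial or hypergeometric with mean $\mu$ and $0<\epsilon\le1$, then $P(|X-\mu|\ge\epsilon\mu)\le2e^{-\epsilon^2\mu/3}$. If $X$ is binomial and $s\ge\mu$, then also $P(X\ge s)\le(e\mu/s)^s$.
\end{thm}

We also need concentration of the adjacency matrix. The form below follows from Lei and Rinaldo \cite[Theorem 5.2]{LR}, who build on Feige and Ofek \cite{FO}.

\begin{thm}\label{thm:norm}
There is an absolute constant $K\ge1$ such that if $p\ge\log n/n$, then $G=G(n,p)$ a.a.s.\ satisfies $\|A_G-pJ\|\le K\sqrt{np}$.
\end{thm}

From now on $K$ denotes this constant.

\section{Properties of Random Graphs}
\label{sec:properties}

The aim of this section is Proposition \ref{prop:rich}, which says that paths are well spread in every subgraph of $G(n,p)$ whose largest eigenvalue is large enough. It uses only three properties of the random graph.

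\begin{lemma}\label{lem:typical}
Fix $0<\nu<1$, and let $r=\lceil3/\nu\rceil$ and $M=2^r$. If $p\ge4\log n/n$, then $G=G(n,p)$ a.a.s.\ has the following properties.
\begin{itemize}
\item[(P1)] $\Delta(G)\le2d$.
\item[(P2)] $\|A_G-pJ\|\le K\sqrt d$.
\item[(P3)] If $d^k\le n^{1-\nu}$, then any two vertices are joined by at most $M$ paths of length $k$.
\end{itemize}
\end{lemma}
\begin{pf}
The first two properties follow from Theorems \ref{thm:chernoff} and \ref{thm:norm}. In (P3) we may assume $1\le k\le\log n$. Suppose that $u$ and $v$ are joined by more than $2^r$ paths of length $k$, and let $R$ be their union. The symmetric differences of these paths with a fixed one of them are distinct elements of the cycle space of $R$, so this space has dimension greater than $r$.

Build $R$ by adding the paths one at a time. Each path after the first adds some \textit{ears}, that is, paths of length between $1$ and $k$ whose ends are already present and whose edges and inner vertices are new. Each ear raises the dimension of the cycle space by one. Hence $G$ contains a graph obtained from a path of length $k$ by adding $r$ ears. Such a graph has at most $(r+1)(k+1)$ vertices, so the expected number of them is at most
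\[
n^{k+1}p^k\Big((r+1)^2(k+1)^2\sum_{s=1}^kn^{s-1}p^s\Big)^r\le n^2\Big((r+1)^2(k+1)^3n^{-\nu}\Big)^r\le n^{-1+o(1)}.
\]
Summing over $k\le\log n$ completes the proof.
\end{pf}

The next three lemmas are deterministic and share the following setting. We fix $0<\epsilon<1/2$ and assume that $d\ge\log n$. The graph $G$ satisfies (P1) and (P2), and $H$ is a subgraph of $G$ with adjacency matrix $A$ and largest eigenvalue $\rho\ge\epsilon d$. Note that $\rho\le2d$, and that $H$ has $\one^TA^j\one\le n\rho^j$ walks of length $j$. Since $0\le A\le A_G$, property (P2) gives
\begin{equation}\label{eq:mixing}
x^TAy\le p\|x\|_1\|y\|_1+K\sqrt d\,\|x\|\|y\|,\qquad \|Ax\|\le p\sqrt n\,\|x\|_1+K\sqrt d\,\|x\|
\end{equation}
for all nonnegative vectors $x$ and $y$.

We first find a set whose large subsets all contain both ends of many walks.

\begin{lemma}\label{lem:walks}
There is a set $S\subset[n]$ with $\sum_{v\in S}\deg_H(v)\ge\epsilon^3nd/16$ such that for every $U\subset S$ and $k\ge1$,
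\[
\one_U^TA^k\one_U\ge\frac{\epsilon|U|^2}{8n}\rho^k-\begin{cases}0&\text{if $k$ is even,}\\ n\big(d/2+K\sqrt d\big)^k&\text{if $k$ is odd.}\end{cases}
\]
\end{lemma}
\begin{pf}
Let $\psi$ be a nonnegative unit eigenvector of $A$ for $\rho$. By (\ref{eq:mixing}) we have $\epsilon d\le\psi^TA\psi\le p\|\psi\|_1^2+K\sqrt d$, so $\|\psi\|_1^2\ge\epsilon n/2$. Put $a=\sqrt{\epsilon/8}$ and
\[
S=\{v:\psi(v)\ge a/\sqrt n\}.
\]
Then $\|\psi\|_1\ge2a\sqrt n$, and the vertices outside $S$ contribute at most $a\sqrt n$ to this norm. Therefore $\psi^T\one_S\ge a\sqrt n$, and by (P1),
\[
\rho^2a^2n\le(\psi^TA\one_S)^2\le\|A\one_S\|^2\le2d\,\|A\one_S\|_1=2d\sum_{v\in S}\deg_H(v).
\]
This proves the first assertion.

Next we bound the least eigenvalue of $A$. Write a unit vector as $x=x_+-x_-$, where $x_+$ and $x_-$ are nonnegative with disjoint supports. Then $\|x_+\|_1\|x_-\|_1\le\|x\|_1^2/4\le n/4$ and $\|x_+\|\|x_-\|\le1/2$. Thus (\ref{eq:mixing}) gives
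\[
x^TAx\ge-2x_+^TAx_-\ge-d/2-K\sqrt d.
\]
Now expand $\one_U$ in an orthonormal eigenbasis containing $\psi$. The contribution of $\psi$ to $\one_U^TA^k\one_U$ is $\rho^k(\psi^T\one_U)^2\ge\rho^ka^2|U|^2/n$. For even $k$ all other contributions are nonnegative. For odd $k$ their sum is at least $-(d/2+K\sqrt d)^k\|\one_U\|^2$, and $\|\one_U\|^2\le n$.
\end{pf}

The second lemma shows that few walks have to be discarded if we want paths avoiding a given vertex.

\begin{lemma}\label{lem:degenerate}
Let $1\le k\le\log n$ and $w\in[n]$. The number of walks of length $k$ in $H$ which repeat a vertex or visit $w$ is at most
\[
\Big(\frac{10K^2k}{\epsilon^4d}+o(1)\Big)n\rho^k,
\]
where the $o(1)$ term depends only on $n$ and $\epsilon$.
\end{lemma}
\begin{pf}
Let $b_s=\max_v e_v^TA^se_v$. For every vertex $v$ we have $\|Ae_v\|^2=\|Ae_v\|_1\le2d$, so (\ref{eq:mixing}) gives $\|A^2e_v\|^2\le8d^4/n+4K^2d^2$. Consequently
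\[
b_s\le2d\rho^{s-2}\quad(s=2,3),\qquad b_s\le(8d^4/n+4K^2d^2)\rho^{s-4}\quad(s\ge4).
\]
A walk $v_0\ldots v_k$ with $v_i=v_{i+s}$ arises from a walk of length $k-s$ by inserting a closed walk of length $s\ge2$ at position $i$. Given $s$, there are at most $k$ choices of $i$. So the number of walks which repeat a vertex is at most
\[
k\sum_{s=2}^kn\rho^{k-s}b_s\le\Big(\frac{4k}{\epsilon^2d}+\frac{4K^2k^2}{\epsilon^4d^2}+\frac{8k^2}{\epsilon^4n}\Big)n\rho^k.
\]

The number of walks with $v_i=w$ is $(\one^TA^ie_w)(\one^TA^{k-i}e_w)$. For $j\ge1$ we have $\one^TA^je_w\le\sqrt n\,\|A^je_w\|\le\sqrt{2dn}\,\rho^{j-1}$. Hence this number is at most $2dn\rho^{k-2}$ when $0<i<k$. When $i\in\{0,k\}$ it equals $\one^TA^ke_w\le\sqrt n\rho^k$. In total, at most $\big(2k/(\epsilon^2d)+2/\sqrt n\big)n\rho^k$ walks visit $w$. Adding the two bounds and using $k\le\log n\le d$ proves the lemma.
\end{pf}

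Let $P_k$ be the matrix whose $(u,v)$ entry is the number of paths of length $k$ from $u$ to $v$ in $H$. In particular, $P_0$ is the identity. The third lemma shows that the paths do not concentrate on few pairs of ends. This is where the threshold $n^{1/(t-1)}$ enters the proof.

\begin{lemma}\label{lem:frobenius}
There is $0<\nu<1$, depending only on $\epsilon$, such that for every $\zeta>0$ there exists $k_0=k_0(\epsilon,\zeta)$ with the following property. If $G$ also satisfies (P3) for this $\nu$, and if $k\ge k_0$ and $\rho^{k+1}\ge(1+\epsilon)^kn$, then
\[
\|P_k\|_F^2\le\zeta d\rho^{2k}.
\]
\end{lemma}
\begin{pf}
Put $L=K^2/\epsilon$, and choose $0<\nu<1/3$ with $L^{3\nu}\le\sqrt{1+\epsilon}$. Let $M=M(\nu)$ be as in Lemma \ref{lem:typical}, and let $m$ be the largest integer with $0\le m\le k$ and $d^m\le n^{1-\nu}$. For $m\le i\le k$ define
\[
Q_i=A^{i-m}P_m,\qquad q_i=\|Q_i\|_F/\rho^i.
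\]
The matrix $Q_i$ counts the walks of length $i$ whose last $m$ steps form a path. Hence $P_k\le Q_k$ and $0\le Q_i\le A^i$, and in particular $\|Q_i\|\le\rho^i$. It suffices to show that $q_k^2\le\zeta d$.

By (P3) the entries of $P_m$ are at most $M$, and their sum is at most $n\rho^m$. So $q_m^2\le Mn/\rho^m$. For $m\le i<k$, property (P2) and $\|J\|_F=n$ give
\[
\|Q_{i+1}\|_F\le\|A_GQ_i\|_F\le p\|J\|_F\|Q_i\|+K\sqrt d\,\|Q_i\|_F\le d\rho^i+K\sqrt d\,\|Q_i\|_F.
\]
Thus $q_{i+1}\le1/\epsilon+\theta q_i$, where $\theta=K\sqrt d/\rho\le1/2$. Iterating, we get $q_k\le2/\epsilon+\theta^{k-m}q_m$. As $\theta^2\le L/\rho$, it follows that
\begin{equation}\label{eq:qk}
q_k^2\le\frac8{\epsilon^2}+2ML^{k-m}\frac n{\rho^k}.
\end{equation}
The first term is at most $\zeta d/2$ since $d\to\infty$. For the second term we consider two cases.

Suppose that $k-m\le3\nu k$. Then $L^{k-m}\le(1+\epsilon)^{k/2}$, while $n/\rho^k\le\rho(1+\epsilon)^{-k}\le2d(1+\epsilon)^{-k}$ by assumption. The second term of (\ref{eq:qk}) is at most $4Md(1+\epsilon)^{-k/2}$, which is at most $\zeta d/2$ if $k_0$ is large.

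Suppose that $k-m>3\nu k$. Taking $k_0\ge1/\nu$, we have $m+1\le(1-2\nu)k\le(1-\nu)^2k$. The maximality of $m$ gives $n^{1-\nu}<d^{m+1}\le d^{(1-\nu)^2k}$, so $n\le d^{(1-\nu)k}$. Therefore
\[
L^{k-m}\frac n{\rho^k}\le\Big(\frac L{\epsilon d^{\nu}}\Big)^k\le1,
\]
and the second term of (\ref{eq:qk}) is at most $2M\le\zeta d/2$.
\end{pf}

We combine these estimates into a property of $H$ alone, which makes no reference to the host graph.

\begin{dfn}
For a graph $H$ on $[n]$ and $w\in[n]$, let $\Gamma_k(H,w)$ be the graph on $[n]$ in which two vertices are adjacent if $H-w$ contains a path of length $k$ between them. We call $H$ \textit{$(k,\sigma,\eta,\xi)$-rich} if there is a set $S\subset[n]$ such that
\begin{itemize}
\item[(R1)] $\sum_{v\in S}\deg_H(v)\ge\sigma nd$;
\item[(R2)] for every $w\in[n]$ and every $U\subset S$ with $|U|\ge\eta n$, the subgraph of $\Gamma_k(H,w)$ induced by $U$ has maximum degree at least $n/(\xi d)$.
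\end{itemize}
\end{dfn}

It is important that in the next proposition $\sigma$ does not depend on $\eta$ and $\xi$.

\begin{prop}\label{prop:rich}
Let $0<\epsilon<1/2$ and $\sigma=\epsilon^3/16$. For all $\eta,\xi>0$ there exist $C$ and $k_0$ such that if $p\ge C\log n/n$, then $G(n,p)$ a.a.s.\ has the following property. Let $k_0\le k\le\log n$, and let $H$ be a subgraph with $\rho(H)^{k+1}\ge(1+\epsilon)^kn$ and $\rho(H)\ge\epsilon d$. If $k$ is odd, assume also that $\rho(H)\ge(1/2+\epsilon)d$. Then $H$ is $(k,\sigma,\eta,\xi)$-rich.
\end{prop}
\begin{pf}
Put $\tau=\epsilon\eta^2/32$ and $\zeta=\tau^2\xi$. Let $\nu$ and $k_0$ be given by Lemma \ref{lem:frobenius}, and increase $k_0$ so that $\big(\frac{1+\epsilon}{1+2\epsilon}\big)^{k_0}\le\tau$. Let $C=\max\{4,\,10K^2/(\epsilon^4\tau)\}$. By Lemma \ref{lem:typical} we may assume (P1)--(P3).

Given $H$ and $k$, write $\rho=\rho(H)$ and take the set $S$ from Lemma \ref{lem:walks}. It satisfies (R1). Fix $w\in[n]$ and $U\subset S$ with $|U|\ge\eta n$. For odd $k$ we have $d/2+K\sqrt d\le\frac{1+\epsilon}{1+2\epsilon}\rho$. So for either parity of $k$, Lemma \ref{lem:walks} gives at least $(4\tau-\tau)n\rho^k$ walks of length $k$ with both ends in $U$. By Lemma \ref{lem:degenerate}, at most $2\tau n\rho^k$ of them repeat a vertex or visit $w$. Hence $H-w$ has at least $\tau n\rho^k$ paths of length $k$ with both ends in $U$, where the two directions of a path are counted separately.

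Let $Y$ be the set of ordered pairs of vertices of $U$ which are adjacent in $\Gamma_k(H,w)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:frobenius},
\[
\tau n\rho^k\le\sum_{(u,v)\in Y}P_k(u,v)\le\sqrt{|Y|}\,\|P_k\|_F\le\sqrt{|Y|\zeta d}\,\rho^k.
\]
Thus $|Y|\ge n^2/(\xi d)$, and some vertex of $U$ has at least $n/(\xi d)$ neighbors in $U$. This is (R2).
\end{pf}

\section{Proof of Theorem \ref{thm:spectral}}
\label{sec:spectral}

We need one more lemma. It says that in $G(n,p)$, a rich subgraph cannot be extended by many edges pointing into $S$ without closing a cycle of length $k+2$. Given the parameters, fix once and for all a set $S_k(H)$ satisfying (R1) and (R2) for each $(k,\sigma,\eta,\xi)$-rich graph $H$ on $[n]$.

\begin{lemma}\label{lem:count}
Fix $\sigma,b>0$, and let $\eta=e^{-5/b}$ and $\xi=b/5$. If $d\ge1$, then $G=G(n,p)$ a.a.s.\ has the following property for all $1\le k\le\log n$. Let $H\subset G$ be $(k,\sigma,\eta,\xi)$-rich, and let $F$ be an orientation of a subgraph of $G-H$ in which at least $bnd$ edges have their head in $S_k(H)$. Then the undirected graph $H\cup F$ contains a cycle of length $k+2$.
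\end{lemma}
\begin{pf}
Fix $k$, and suppose that $H$ and $F$ violate the conclusion. For $w\in[n]$, let $I_w$ be the set of out-neighbors of $w$ in $F$ which lie in $S_k(H)$. If two vertices of $I_w$ were joined by a path of length $k$ in $H-w$, then this path and $w$ would form a cycle of length $k+2$. Hence
\begin{itemize}
\item[(i)] each $I_w$ is a subset of $S_k(H)$ which is independent in $\Gamma_k(H,w)$;
\item[(ii)] $\sum_w|I_w|\ge bnd$;
\item[(iii)] the unordered pairs $wu$ with $w\in[n]$ and $u\in I_w$ are distinct, and none is an edge of $H$.
\end{itemize}
Call a rich graph $H$ on $[n]$ together with sets $I_1,\ldots,I_n$ satisfying (i)--(iii) a \textit{configuration}. This notion does not depend on $G$. By (iii), the probability that $G$ contains $H$ and all the pairs $wu$ of a given configuration is $p^{e(H)+\sum_w|I_w|}$. We sum this over all configurations.

Put $z=e^{5/b}$, so that $z\eta=1$ and $z^\xi=e$. Fix a rich graph $H$ and a vertex $w$. By (R2) we may apply Lemma \ref{lem:KW} to the subgraph of $\Gamma_k(H,w)$ induced by $S_k(H)$, with $m=\eta n$, $s=\xi d$ and $y=zp$. Summing over the sets $I_w$ allowed by (i), we obtain
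\[
\sum_{I_w}(zp)^{|I_w|}\le(1+zp)^{\eta n}\sum_{0\le i\le\xi d}\frac{(zd)^i}{i!}\le e^{z\eta d}\cdot z^{\xi d}e^d=e^{3d}.
\]
By (ii), the sum over all configurations with this $H$ satisfies
\[
\sum_{I_1,\ldots,I_n}p^{\sum_w|I_w|}\le z^{-bnd}\prod_{w=1}^n\sum_{I_w}(zp)^{|I_w|}\le e^{-5nd}e^{3nd}=e^{-2nd}.
\]
Finally, the sum of $p^{e(H)}$ over all graphs $H$ on $[n]$ is $(1+p)^{\binom n2}\le e^{nd/2}$. So the probability that $G$ contains a configuration for some $k\le\log n$ is at most $e^{-3nd/2}\log n=o(1)$.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{thm:spectral}.}
We may assume that $\epsilon<1/2$. Choose the constants in the following order:
\[
\epsilon'=\frac\epsilon2,\qquad r=\Big\lceil\frac4\epsilon\Big\rceil,\qquad\sigma=\frac{(\epsilon')^3}{16},\qquad b=\frac\sigma{4r},\qquad\eta=e^{-5/b},\qquad\xi=\frac b5.
\]
Let $C$ and $k_0$ be given by Proposition \ref{prop:rich} for $\epsilon',\eta,\xi$, and put $t_0=k_0+2$. Assume that $G=G(n,p)$ satisfies the conclusions of that proposition and of Lemma \ref{lem:count}.

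Let $t$ and $G'$ be as in the theorem, and put $k=t-2$. Split $G'$ into $H$ and $F$ by Lemma \ref{lem:split}. Then $\rho(H)\ge(1-\epsilon/4)\rho(G')$. Therefore $\rho(H)\ge(1+\epsilon')n^{1/(k+1)}$ and $\rho(H)\ge\epsilon'd$, and if $k$ is odd then $\rho(H)\ge(1/2+\epsilon')d$. By Proposition \ref{prop:rich}, the graph $H$ is $(k,\sigma,\eta,\xi)$-rich. By (R1), the number of edges of $F$ with head in $S_k(H)$ is at least
\[
\sum_{v\in S_k(H)}\Big(\frac{\deg_{G'}(v)}{2r}-1\Big)\ge\frac{\sigma nd}{2r}-n\ge bnd.
\]
Lemma \ref{lem:count} now gives a cycle of length $k+2=t$ in $H\cup F=G'$. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We may assume that $\epsilon<1/2$. Let $t_0$ be given by Theorem \ref{thm:spectral}, and let $C$ be large in terms of $\epsilon$ and $t_0$. The graph $G=G(n,p)$ a.a.s.\ has $(1+o(1))nd/2$ edges and satisfies (P1), (P2), the conclusion of Theorem \ref{thm:spectral}, and the conclusion of Theorem \ref{thm:KKM} for $\epsilon/2$. It also a.a.s.\ satisfies the conclusion of Theorem \ref{thm:HKL} for $\epsilon/2$ and for each of the boundedly many $t<t_0$ with $p\ge\frac12C^{1/t_0}n^{-1+1/(t-1)}$. Fix such a graph $G$.

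Let $G'$ be a spanning subgraph with $\delta(G')\ge(1/2+\epsilon)d$, and note that $e(G')\ge(1/2+\epsilon/2)e(G)$. Let $3\le t\le n$ satisfy (\ref{eq:main}). We distinguish three ranges of $t$.

\medskip
\noindent\textbf{Short Cycles.}\, Let $t\le\log n$. If $t\ge t_0$, then Theorem \ref{thm:spectral} gives a cycle of length $t$, because $\rho(G')\ge\delta(G')$. If $t<t_0$, then (P1) and (\ref{eq:main}) imply $2np\ge C^{1/t_0}n^{1/(t-1)}$, and the cycle is given by Theorem \ref{thm:HKL}.

\medskip
\noindent\textbf{Medium Length Cycles.}\, For $\log n<t\le n/3$ the cycle is given by Theorem \ref{thm:KKM}(a).

\medskip
\noindent\textbf{Long Cycles.}\, Let $n/3<t\le n$. Following \cite{KLS}, we find a Hamilton cycle on a random set $V^*$ of $t$ vertices. For each $v\in[n]$, the number of $G'$-neighbors of $v$ in $V^*$ is hypergeometric with mean at least $(1/2+\epsilon)pt\ge d/6$. By Theorem \ref{thm:chernoff}, it is less than $(1/2+\epsilon/2)pt$ with probability at most $2e^{-\epsilon^2d/72}$. This is less than $1/n$ for large $C$. So we can fix $V^*$ such that the $t$-vertex graph $G^*=G'[V^*]$ has minimum degree at least $(1/2+\epsilon/2)pt$.

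Let $\beta,\eta,D_0$ be given by Theorem \ref{thm:dirac} for $\gamma=\epsilon/2$, and put $D=\lceil pt\rceil-1$. Then $t>D\ge D_0$, $\delta(G^*)\ge(1/2+\gamma)D$ and $D/t=(1-o(1))p$. Let $U,W\subset V^*$ with $|U|\le|W|$. By (P2), and since $K\sqrt d=o(p\eta t)$,
\[
e_{G^*}(U,W)\le\big(p|U|+K\sqrt d\big)|W|\le(1+\beta)\frac Dt\max\{\eta t,|U|\}|W|.
\]
Thus $G^*$ is $(\eta,\beta,D/t)$-sparse. By Theorem \ref{thm:dirac} it has a Hamilton cycle, which is a cycle of length $t$ in $G'$. \qed

\section{Proofs of Theorems \ref{thm:resilience} and \ref{thm:turan}}
\label{sec:tight}

We first show that (\ref{eq:main}) is tight. We use the standard construction of deleting the edges of all short cycles, and check that it works uniformly in $t$ and at every vertex.

\begin{prop}\label{prop:girth}
For every $0<\epsilon<1/3$ there exists $C$ such that the following holds. Suppose that $t=t(n)\ge3$ and $D=D(n)$ satisfy
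\[
C\log n\le D\le np\qquad\text{and}\qquad(1+\epsilon)D\le(n/C)^{1/(t-1)}.
\]
Then $G(n,p)$ a.a.s.\ has a spanning subgraph with minimum degree at least $(1-3\epsilon)D$ and no cycle of length at most $t$.
\end{prop}
\begin{pf}
Put $q=D/n$ and $\Delta=(1+\epsilon)D$. We can couple $G_0=G(n,q)$ to be a subgraph of $G(n,p)$. For large $C$, a.a.s.\ all degrees of $G_0$ lie between $(1-\epsilon)D$ and $\Delta$. Delete every edge of $G_0$ which lies in a cycle of length at most $t$. It remains to show that a.a.s.\ each vertex loses at most $2\epsilon D$ edges.

If an edge $vu$ is deleted, then some other neighbor $u'$ of $v$ is within distance $t-2$ of $u$ in $G_0-v$. Let $X_v$ be the number of neighbors $u$ of $v$ for which there is such a vertex $u'$ with $u'<u$. By the symmetry between the order of $[n]$ and its reverse, and by the union bound, it suffices to prove that
\begin{equation}\label{eq:Xv}
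P\big(X_v\ge\epsilon D\text{ and }\Delta(G_0)\le\Delta\big)\le n^{-2}.
\end{equation}

Expose $G_0-v$. We may assume that its maximum degree is at most $\Delta$, so each of its balls of radius $t-2$ has at most $2\Delta^{t-2}\le2n/(C\Delta)$ vertices. Now expose the pairs $vu$ in increasing order of $u$, and stop if more than $\Delta$ neighbors of $v$ have been found. Call a pair $vu$ \textit{risky} if, when it is exposed, $u$ lies in the ball of radius $t-2$ around a neighbor found earlier. At most $2n/C$ pairs are risky, and each is an edge with probability $q$ conditionally on the past. So the number of risky edges is stochastically dominated by a binomial variable with mean at most $2D/C$. If $\Delta(G_0)\le\Delta$, then this number equals $X_v$. By Theorem \ref{thm:chernoff}, the probability in (\ref{eq:Xv}) is at most $\big(2e/(\epsilon C)\big)^{\epsilon D}$, which is at most $n^{-2}$ for large $C$.
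\end{pf}

For the rest of the section assume that $d\gg\log n$, and fix a small $\epsilon>0$. By Theorem \ref{thm:chernoff}, a.a.s.\ all degrees of $G=G(n,p)$ are $(1+o(1))d$. Moreover, for a fixed balanced bipartition of $[n]$, a.a.s.\ every vertex has $(1/2+o(1))d$ neighbors on each side. This gives the first two of the following spanning subgraphs of $G$.
\begin{itemize}
\item[(A)] A bipartite subgraph with minimum degree $(1/2+o(1))d$.
\item[(B)] A disconnected subgraph with minimum degree $(1/2+o(1))d$.
\item[(C)] For $t\to\infty$ and $x=\min\{1,n^{1/(t-1)}/d\}$, a subgraph with minimum degree at least $(x-5\epsilon)d$ and no cycle of length at most $t$.
\end{itemize}
For (C), take the empty graph if $x\le\epsilon$. Otherwise apply Proposition \ref{prop:girth} with $D=(1-2\epsilon)xd\gg\log n$. Its hypothesis holds because $(1+\epsilon)D\le(1-\epsilon)n^{1/(t-1)}$ and $C^{1/(t-1)}\to1$.

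\medskip
\noindent\textbf{Proof of Theorem \ref{thm:resilience}.}
The subgraph (B) has no cycle of length $n$, and the subgraph (C) with $t=l$ has no cycle of length $l$. So the resilience is at most $(\min\{1/2,1-x\}+6\epsilon)d$.

For the lower bound we may assume that $x<1$, so that $xd=n^{1/(l-1)}$. If at most $(\min\{1/2,1-x\}-3\epsilon)d$ edges are deleted at each vertex, then the remaining graph $G'$ has $\delta(G')\ge(\max\{1/2,x\}+2\epsilon)d$. Let $C$ be the constant of Theorem \ref{thm:main}. Since $l\to\infty$, for all $t\ge l$ we have
\[
\delta(G')\ge(1+2\epsilon)n^{1/(l-1)}\ge(1+\epsilon)(Cn)^{1/(t-1)}.
\]
Hence $G'$ contains cycles of all lengths from $l$ to $n$. As $\epsilon$ is arbitrary, the theorem follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:turan}.}
By (C), and by (A) when $t$ is odd, $G$ a.a.s.\ has a $C_t$-free spanning subgraph with minimum degree at least $(y-5\epsilon)d$. This gives the lower bound on the Tur\'an number and the upper bound on the resilience.

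Both remaining bounds follow once we show that a.a.s.\ every spanning subgraph $G'$ with average degree at least $(y+\epsilon)d$ contains $C_t$. If $x=1$, there is no such subgraph. If $x<1$, then $\rho(G')\ge(y+\epsilon)d\ge(1+\epsilon)n^{1/(t-1)}$. Also $\rho(G')\ge\epsilon d$, and $\rho(G')\ge(1/2+\epsilon)d$ for odd $t$. So for $t\le\log n$ the cycle is given by Theorem \ref{thm:spectral}. For $\log n<t\ll n$ it is given by Theorem \ref{thm:KKM}, applied with $\epsilon/2$. \qed

\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{Pseudo-random graphs}

Krivelevich, Lee and Sudakov \cite{KLS} also considered $d$-regular graphs whose nontrivial eigenvalues are at most $\lambda$ in absolute value. Their conjecture on odd cycles of fixed length in such graphs was proved by Berger, Lee and Schacht \cite{BLS}. Although most of our proof is spectral, Theorem \ref{thm:main} does not follow from an eigenvalue bound on the host graph. Indeed, for every fixed odd $t$, Alon and Kahale \cite{AK} constructed $C_t$-free graphs with $\lambda=O(\sqrt d)$ and $d=\Theta(n^{2/t})$, which is far above $n^{1/(t-1)}$.

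\subsection{Open Problems}

Theorem \ref{thm:main} and Proposition \ref{prop:girth} locate the critical minimum degree up to a factor $1+o(1)$. They therefore locate the critical value of $\delta(G')^{t-1}/n$ only up to a factor $e^{o(t)}$. We expect that a polynomial factor is enough.

\begin{conj}
Theorem \ref{thm:main} remains true if (\ref{eq:main}) is replaced by $\delta(G')^{t-1}\ge t^Cn$.
\end{conj}

It would also be interesting to prove Theorem \ref{thm:turan}, as far as the Tur\'an number is concerned, for all $np\to\infty$. The main obstacle is Lemma \ref{lem:degenerate}, since a typical walk is no longer a path when its length is much larger than the degree. Finally, Montgomery \cite{Mont} and Nenadov, Steger and Truji\'c \cite{NST} showed that the random graph process is resiliently Hamiltonian as soon as its minimum degree reaches two. One may ask whether at that moment it resiliently contains all cycles of length from $(1+o(1))\log n/\log\log n$ to $n$.

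\end{document}
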